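\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\jc}{\langle c\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\ov}{\overline}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Optimal hydrodynamic limit for a kinetic-fluid model]{On the optimal rate in the hydrodynamic limit of a kinetic-fluid model with local alignment forces}
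\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We study the limit of strong noise and strong local alignment for a kinetic flocking model coupled to the incompressible Navier--Stokes equations. We prove that every entropy weak solution converges to the strong solution of the isothermal Euler--Navier--Stokes system with rate $\eps$ in $L^1$ and $\eps^2$ in relative entropy. The data need not be well prepared: they may be far from local equilibrium, provided they have Gaussian tails and one derivative in space. The estimate holds uniformly for all times if the limit solution stays bounded in $H^s$, $s>5/2$, and away from vacuum. Finally, we identify the first-order viscous stress and deduce that the rate is optimal for every such limit solution. The proof uses a relative entropy that contains the initial layer and a truncated Chapman--Enskog corrector.
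\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Agents that swarm inside a viscous medium are subject to two effects. Each of them adjusts its velocity to those of its neighbors, as in the models of Cucker--Smale \cite{CS} and Motsch--Tadmor \cite{MT}, and each exchanges momentum with the surrounding fluid. Carrillo, Choi and Karper \cite{CCK} combined a local version of the first effect with the incompressible Navier--Stokes equations through a linear drag.

Let $f^\eps(t,x,\xi)$ be the distribution of the particles, with $x\in\T^3$ and $\xi\in\R^3$, and let $u^\eps(t,x)$ be the velocity of the fluid. When noise and alignment both have size $1/\eps$, the model is
\begin{equation}\label{kin}
\begin{aligned}
&\partial_tf^\eps+\xi\cdot\nabla f^\eps+\nabla_\xi\cdot[(u^\eps-\xi)f^\eps]=\frac1\eps\nabla_\xi\cdot[\nabla_\xi f^\eps+(\xi-v^\eps)f^\eps],\\
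&\partial_tu^\eps+u^\eps\cdot\nabla u^\eps+\nabla p^\eps-\mu\Delta u^\eps=\rho^\eps(v^\eps-u^\eps),\qquad\nabla\cdot u^\eps=0,
\end{aligned}
\end{equation}
where $\mu>0$, $\rho^\eps=\int f^\eps d\xi$ and $\rho^\eps v^\eps=\int\xi f^\eps d\xi$. As $\eps\to0$, one expects $f^\eps$ to approach the local Maxwellian
\[
M(t,x,\xi):=\frac{\rho(t,x)}{(2\pi)^{3/2}}e^{-|\xi-v(t,x)|^2/2},
\]
and $u^\eps$ to approach $u$, where $(\rho,v,u)$ solves the Euler--Navier--Stokes system
\begin{equation}\label{lim}
\begin{aligned}
&\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad\partial_tv+v\cdot\nabla v+\nabla\log\rho=u-v,\\
&\partial_tu+u\cdot\nabla u+\nabla p-\mu\Delta u=\rho(v-u),\qquad\nabla\cdot u=0.
\end{aligned}
\end{equation}

This limit was justified in \cite[Theorem 2.2]{CCK} by the relative entropy method \cite{Daf,Yau}, following work on models without fluid \cite{BV,KMT}. There the initial datum is exactly a local Maxwellian, the time interval is bounded, and the relative entropy is shown to be $O(\sqrt\eps)$, which gives the rate $\eps^{1/4}$ in $L^1$. The method has since been extended to nonlocal forces \cite{CCJ}, bounded domains \cite{CJ} and nonlinear diffusion \cite{CK}. The best rate we know of for weak solutions in this scaling is that of Shvydkoy and Tan \cite{ST}. For a flocking model without fluid and with nonlinear alignment, they bound the relative entropy by $C_T\eps$ if it is initially $O(\eps)$, which gives $\eps^{1/2}$ in $L^1$. Choi and Jung \cite{CJ2} obtain a relative entropy of order $\eps^2$ for well-prepared data in the light particle regime. That is a diffusive limit, in which the entropy dissipation carries the stronger factor $\eps^{-2}$.

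In this paper, we prove that the relative entropy for \eqref{kin} is $O(\eps^2)$ outside an initial layer, and that this is optimal. We also allow data far from local equilibrium, and we obtain constants that are uniform in time. These results hold for every entropy solution of \eqref{kin}, and for limit solutions in the usual well-posedness class $H^s$, $s>5/2$.

There are two main difficulties. First, the physical entropy production is of order $\eps$, so an argument that absorbs the viscous stress into the dissipation by Young's inequality stops at $O(\eps)$. To go further, one must add a Chapman--Enskog corrector to the entropy and cancel the terms of order $\eps$ exactly. The transport of this corrector involves third moments of $f^\eps$, which the entropy does not control. We therefore cut it off at velocities of size $\eps^{-\gamma}$, after mollifying it in space. Second, ill-prepared data carry a microscopic entropy of order one, and the entropy inequality alone does not prevent its conversion into macroscopic oscillations. We compare $f^\eps$ with the solution of the space homogeneous problem, and estimate the resulting errors by writing them as conditional expectations.

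Correctors and initial layers are classical in Hilbert expansions for smooth solutions \cite{Caf,Lach}. Saint-Raymond \cite{SR} brought initial layers into the relative entropy method for the incompressible Euler limit of the Boltzmann equation. We borrow these ideas, as well as the duality between entropy and exponential moments \cite{Yau,BG}.

Section \ref{sec:main} contains the statements and Section \ref{sec:prelim} the preliminary estimates. The convergence theorem is proved in Section \ref{sec:limit} and its optimality in Section \ref{sec:opt}.

\medskip
\noindent\textbf{Notation.-} We take $\T^3=\R^3/\mathbb Z^3$. Unless the variable is displayed, $\int$ is the integral over $\T^3$ and $\iint$ the integral over $\T^3\times\R^3$. We write $\nabla=\nabla_x$, $Dv=\frac12(\nabla v+\nabla v^T)$ and $\jc=(1+|c|^2)^{1/2}$. The centered Gaussian density with covariance $\theta\Id$ is denoted by $\Gamma_\theta$. The relative entropy is
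\[
H(f|g):=\iint\mathsf h(f|g),\qquad\mathsf h(a|b):=a\log(a/b)-a+b,
\]
and $H(\rho^\eps|\rho):=\int\mathsf h(\rho^\eps|\rho)$. Constants $C$ never depend on $\eps$, on $t$, or on the choice of the weak solution.

\section{Main results}\label{sec:main}

\subsection{Entropy solutions}
All initial data are assumed to satisfy
\begin{equation}\label{data}
f_0\ge0,\quad\iint f_0=1,\quad\iint f_0(|\xi|^2+|\log f_0|)<\infty,\quad u_0\in L^2(\T^3),\quad\nabla\cdot u_0=0.
\end{equation}

\begin{definition}\label{def}
Let $0<T\le\infty$. A pair $(f^\eps,u^\eps)$ is an entropy solution of \eqref{kin} on $[0,T)$ with data $(f_0,u_0)$ if the following conditions hold.
\begin{enumerate}
\item We have $f^\eps\ge0$ and, on bounded time intervals, $f^\eps(1+|\xi|^2+|\log f^\eps|)\in L^\infty_tL^1$, $\nabla_\xi\sqrt{f^\eps}\in L^2$, $u^\eps\in L^\infty_tL^2\cap L^2_tH^1$ and $\rho^\eps|u^\eps|^2\in L^1$.
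\item The equations and the initial conditions hold in the sense of distributions, with divergence-free test fields for the fluid and $v^\eps:=0$ where $\rho^\eps=0$.
\item For a.e.\ $t\in(0,T)$,
\begin{align}
&\iint f^\eps\log f^\eps(t)+\frac1\eps\int_0^t\!\!\iint\frac{|\nabla_\xi f^\eps|^2}{f^\eps}\,dt'\le\iint f_0\log f_0+3\Big(1+\frac1\eps\Big)t,\label{ent}\\
&\frac12\|u^\eps(t)\|_{L^2}^2+\mu\int_0^t\|\nabla u^\eps\|_{L^2}^2dt'\le\frac12\|u_0\|_{L^2}^2+\int_0^t\!\!\int\rho^\eps(v^\eps-u^\eps)\cdot u^\eps\,dt'.\label{leray}
\end{align}
\end{enumerate}
\end{definition}

For bounded $f_0$, the global weak solutions constructed in \cite[Section 4]{CCK} are of this type. Indeed, the approximate solutions satisfy both relations, with a truncated drag. The first one is preserved by convexity. The second one is preserved by Fatou's lemma, since the momentum converges weakly in $L^2_tL^{5/4}$ and the fluid velocity strongly in $L^2_tL^5$.

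\subsection{Hydrodynamic limit}
Throughout the paper, we fix $s>5/2$, $0<T\le\infty$ and a solution $(\rho,v,u)\in C([0,T);H^s)$ of \eqref{lim}, with data $(\rho_0,v_0,u_0)$, such that
\begin{equation}\label{strong}
\sup_{0\le t<T}\|(\rho,v,u)(t)\|_{H^s}<\infty,\qquad\inf_{[0,T)\times\T^3}\rho>0,\qquad\int\rho=1.
\end{equation}
Such solutions exist for short times \cite[Theorem 5.1]{CCK}, and for $T=\infty$ near constant states \cite{Choi}. We assume no smallness and no decay.

Given $f_0$ with $\int f_0\,d\xi=\rho_0$ and $\int\xi f_0\,d\xi=\rho_0v_0$, we define its profile by
\[
h(x,c):=f_0(x,v_0(x)+c)/\rho_0(x).
\]
We consider two conditions on it, for some $\lambda>0$:
\begin{gather}
\esssup_{x\in\T^3}\int_{\R^3}e^{\lambda|c|^2}h(x,c)\,dc<\infty,\label{tail}\\
\iint e^{\lambda|c|^2}|\nabla_x\sqrt h|^2<\infty.\label{reg}
\end{gather}
Both hold for local Maxwellians with an arbitrary smooth positive temperature. They also hold if $h=h(c)$ is bounded and compactly supported, since no regularity or positivity in $c$ is required. The macroscopic error is measured by
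\[
\begin{aligned}
\cE^\eps(t):={}&H(\rho^\eps|\rho)+\int\rho^\eps|v^\eps-v|^2+\|u^\eps-u\|_{L^2}^2\\
&+\int_0^t\Big(\mu\|\nabla(u^\eps-u)\|_{L^2}^2+\int\rho^\eps|(u^\eps-v^\eps)-(u-v)|^2\Big)dt'.
\end{aligned}
\]

\begin{theorem}\label{thm:main}
Assume \eqref{strong}. In each of the following cases there are $C,\eps_0>0$ such that the stated bounds hold for all $0<\eps\le\eps_0$, all entropy solutions of \eqref{kin} with the indicated data, and a.e.\ $t\in(0,T)$.
\begin{enumerate}
\item[(i)] Let the data be $(f_0,u_0)$, where $f_0$ has density $\rho_0$, has mean velocity $v_0$, and satisfies \eqref{tail} and \eqref{reg}. Then
\begin{equation}\label{rate}
\cE^\eps(t)\le C\eps^2,\qquad H(f^\eps|M)(t)\le C\big(\eps^2+e^{-4t/\eps}\big).
\end{equation}
\item[(ii)] If \eqref{reg} is omitted in (i), then \eqref{rate} holds with $\eps^2$ replaced by a quantity $\nu(\eps)$, determined by the initial data, that tends to $0$ as $\eps\to0$.
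\item[(iii)] For arbitrary data $(f_0^\eps,u_0^\eps)$ satisfying \eqref{data}, with $C$ and $\eps_0$ independent of these data,
\[
\cE^\eps(t)+H(f^\eps|M)(t)\le C\big(H(f_0^\eps|M(0))+\|u_0^\eps-u_0\|_{L^2}^2+\eps^2\big).
\]
\end{enumerate}
\end{theorem}

By the Csisz\'ar--Kullback--Pinsker inequality, \eqref{rate} gives
\[
\|f^\eps-M\|_{L^1}\le C\big(\eps+e^{-2t/\eps}\big),\qquad
\|\rho^\eps-\rho\|_{L^1}+\|\rho^\eps v^\eps-\rho v\|_{L^1}+\|u^\eps-u\|_{L^2}\le C\eps.
\]

\begin{remark}
Up to constants, $\cE^\eps$ is the quantity bounded by $C\sqrt\eps$ in \cite[Proposition 5.2]{CCK} for $f_0=M(0)$. Theorem 2.2 of that paper is phrased with the unweighted $L^2$ norms of $\rho^\eps-\rho$ and $v^\eps-v$. The relative entropy does not control these norms, and we make no claim about them.
\end{remark}

\subsection{Optimality}
Our second result identifies the first correction to the pressure tensor and derives lower bounds from it.

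\begin{theorem}\label{thm:opt}
In the setting of Theorem \ref{thm:main}(i), let $(f^\eps,u^\eps)$ be any family of entropy solutions, and let $\eps\to0$.
\begin{enumerate}
\item[(i)] In the sense of distributions on $(0,T)\times\T^3$,
\[
\frac1\eps\int_{\R^3}\big[(\xi-v)\otimes(\xi-v)-\Id\big]f^\eps\,d\xi\to-\rho(\Id+Dv).
\]
\item[(ii)] For all $0<t_1<t_2<T$, we have $\displaystyle\liminf_{\eps\to0}\frac1\eps\int_{t_1}^{t_2}\|f^\eps-M\|_{L^1}dt>0$.
\item[(iii)] If $\nabla\cdot[\rho(\Id+Dv)]\not\equiv0$, then
\[
\liminf_{\eps\to0}\frac1\eps\esssup_{0<t<T}\big(\|\rho^\eps-\rho\|_{L^1}+\|\rho^\eps v^\eps-\rho v\|_{L^1}+\|u^\eps-u\|_{L^2}\big)>0.
\]
When $T=\infty$, the hypothesis holds unless $\rho\equiv1$ and $\nabla v\equiv0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in the layer term is sharp too. If $u_0=0$ and $f_0=\Gamma_2(\xi)$, then $u^\eps=0$ together with the Gaussian of variance $\frac1{1+\eps}+\big(2-\frac1{1+\eps}\big)e^{-2t/\eps-2t}$ is a solution of \eqref{kin}. On the other hand, we do not know whether convergence holds for every ill-prepared datum satisfying only \eqref{data}, that is, without the tail condition \eqref{tail}.
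\end{remark}

\section{Preliminary material}\label{sec:prelim}

From now on $0<\eps\le1/2$, and
\[
\kappa:=1+\frac1\eps,\qquad\theta:=\frac1{1+\eps},\qquad\text{so that}\quad\kappa\theta=\frac1\eps,\quad1-\theta=\frac1\kappa.
\]
The first equation in \eqref{kin} then becomes
\begin{equation}\label{kin2}
\partial_tf^\eps+\xi\cdot\nabla f^\eps+(u^\eps-v^\eps)\cdot\nabla_\xi f^\eps=\kappa\nabla_\xi\cdot[\theta\nabla_\xi f^\eps+(\xi-v^\eps)f^\eps].
\end{equation}
The equilibrium temperature is thus $\theta$ rather than $1$. Keeping this temperature is what will make our estimates uniform in time.

\subsection{The limit solution}
Fix $\gamma\in(0,1/2)$ such that $r:=5/2+\gamma<s$, and set
\[
\omega(t):=\|\rho-1\|_{H^r}+\|\nabla v\|_{H^{r-1}}+\|\nabla u\|_{H^{r-1}}+\|u-v\|_{H^r}.
\]
The space $H^{r-1}$ is an algebra embedded in $C^{0,\gamma}\cap H^1$. Hence \eqref{lim} and \eqref{strong} give
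\begin{equation}\label{omega}
\big\|(\nabla\log\rho,\nabla v,\partial_tv,\nabla u,u-v)\big\|_{C^{0,\gamma}\cap H^1}\le C\omega\le C.
\end{equation}

\begin{lemma}\label{lem:decay}
We have $\int_0^T\omega\,dt<\infty$. If $T=\infty$, then $\omega$ decays exponentially.
\end{lemma}

Exponential alignment for \eqref{lim} goes back to \cite{Choi}. A short proof of the lemma is given in Appendix \ref{app}.

\subsection{The initial layer}
Fix $\lambda\in(0,1/4]$ and $K\ge1$. We call $G_0(x,c)>0$ an \emph{admissible profile} if it is Lipschitz in $x$ and
\begin{equation}\label{adm}
\int G_0\,dc=1,\quad\int cG_0\,dc=0,\quad\int e^{\lambda|c|^2}G_0\,dc\le K,\quad|\nabla_x\log G_0|\le\frac1\eps.
\end{equation}
We then put $J:=\iint e^{\lambda|c|^2}|\nabla_xG_0|^2/G_0$. Let $G(\tau,x,c)$ be the solution of
\begin{equation}\label{OU}
\partial_\tau G=\nabla_c\cdot(\theta\nabla_cG+cG),\qquad G(0)=G_0.
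\end{equation}
It has unit mass and zero mean in $c$. For $\tau>0$ we define
\[
q:=\theta\nabla_c\log G+c,\qquad n(\tau):=(e^{2\tau}-1)^{-1/2},\qquad W:=\jc^2+\frac{|q|^2}{n^2},\qquad\eta:=\frac\lambda8.
\]
Note that $\int qG\,dc=0$, $n\ge e^{-\tau}$ and $\int_0^\infty n\,d\tau=\pi/2$.

\begin{lemma}\label{lem:G}
The following estimates hold for $\tau>0$, with $C$ depending only on $\lambda$ and $K$.
\begin{enumerate}
\item[(i)] $\int Ge^{2\eta W}dc\le C$ for all $x$.
\item[(ii)] $|\nabla_x\log G|\le Ce^{-\tau}\jc N$, where $0\le N\le2/\eps$ and $\iint Ge^{2\eta\jc^2}N^2\le CJ$.
\item[(iii)] If $\tau\ge1$, then $|\log(G/\Gamma_1)|\le C(\eps+e^{-2\tau})\jc^2$.
\end{enumerate}
Moreover, for each $\tau_0>0$ there is $C_0=C_0(\tau_0,\lambda,K)$ such that, for $\tau\ge\tau_0$,
\begin{equation}\label{growth}
|\log G|+|\nabla_c\log G|^2+|\nabla_c^2\log G|+|\partial_\tau\log G|\le C_0\jc^2.
\end{equation}
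\end{lemma}

\begin{proof}
Fix $x$. Let $X$ and $Z$ be independent random vectors with densities $G_0(x,\cdot)$ and $\Gamma_1$. Then $G(\tau,x,\cdot)$ is the density of $Y=aX+bZ$, where $a=e^{-\tau}$ and $b^2=\theta(1-a^2)$. In other words,
\begin{equation}\label{mehler}
G=\E\,\Gamma_{b^2}(c-aX)=\Gamma_{b^2}(c)\,\E e^\Lambda,\qquad\Lambda:=\frac{a\,c\cdot X-a^2|X|^2/2}{b^2}.
\end{equation}
Since $\E X=0$, Jensen's inequality gives $\E e^\Lambda\ge e^{-Ca^2/b^2}$.

1. Differentiating \eqref{mehler}, we get $\nabla_c\log G(Y)=-b^{-1}\E[Z|Y]$, and therefore
\[
q(Y)=\E\big[aX-\theta a^2b^{-1}Z\,\big|\,Y\big].
\]
Both $a$ and $\theta a^2/b$ are at most $n$. Hence $W(Y)\le1+4\,\E[|X|^2+|Z|^2\,|\,Y]$, and (i) follows from Jensen's inequality.

2. Let $\zeta:=\nabla_x\log G_0(x,X)$. Then $\E\zeta=0$ and $\nabla_x\log G=\E[\zeta|Y=c]$. Put
\[
N:=|\E[\zeta|Y=c]|+(\E|\zeta|^2)^{1/2}\le2/\eps.
\]
We have $\E\big[e^{2\eta|Y|^2}|\E[\zeta|Y]|^2\big]\le\E\big[e^{2\eta|Y|^2}|\zeta|^2\big]\le C\,\E\big[e^{\lambda|X|^2}|\zeta|^2\big]$. Together with (i), this gives the integral bound in (ii). The pointwise bound is trivial if $\tau\le1$ or $a\jc\ge1$. Otherwise $b$ is bounded below and $|e^\Lambda-1|\le Ca\jc\langle X\rangle^2e^{C|X|}$, so the Cauchy--Schwarz inequality gives
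\[
|\nabla_x\log G|=\frac{|\E[\zeta(e^\Lambda-1)]|}{\E e^\Lambda}\le Ca\jc(\E|\zeta|^2)^{1/2}.
\]

3. A centered vector with a Gaussian moment satisfies $\E e^{y\cdot X}\le e^{C|y|^2}$ for all $y\in\R^3$. For $\tau\ge1$ we thus have $e^{-Ca^2}\le\E e^\Lambda\le e^{Ca^2|c|^2}$. Since $|1-b^2|\le\eps+a^2$, this proves (iii).

4. For $\tau\ge\tau_0$, \eqref{mehler} gives $e^{-C_0\jc^2}\le G\le C_0$. Consequently $\E[e^{\lambda|X|^2}|Y=c]\le C_0K/G$, and so $\E[|X|^2|Y=c]\le C_0\jc^2$ with a larger $C_0$. Now \eqref{growth} follows from \eqref{OU} and the identities
\[
\nabla_c\log G=\frac{a\,\E[X|Y=c]-c}{b^2},\qquad\nabla_c^2\log G=\frac{a^2}{b^4}\operatorname{Cov}(X|Y=c)-\frac{\Id}{b^2}.\qedhere
\]
\end{proof}

Given an admissible profile and a number $\tau_0>0$, our comparison function is
\begin{equation}\label{g}
g(t,x,\xi):=\rho(t,x)\,G(\tau,x,c),\qquad\tau:=\kappa t+\tau_0,\qquad c:=\xi-v(t,x).
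\end{equation}
Functions of $(\tau,x,c)$ are regarded as functions of $(t,x,\xi)$ in this way, but $\nabla_x\log G$ always means the derivative at fixed $c$. The shift $\tau_0$ only serves to make $\log g$ a legitimate test function, and no constant $C$ will depend on it.

The next lemma provides a suitable $g$ for given data. We may assume $\lambda\le1/4$ in \eqref{tail} and \eqref{reg}.

\begin{lemma}\label{lem:approx}
Let $f_0$ satisfy \eqref{data} and \eqref{tail}. There is $K\ge1$ such that, for each $\eps$, one can choose an admissible profile and $\tau_0>0$ with
\[
\nu(\eps):=H(f_0|g(0))+\eps^2(1+J)\to0\quad\text{as }\eps\to0.
\]
If \eqref{reg} also holds, one can achieve $\nu(\eps)\le C\eps^2$.
\end{lemma}

\begin{proof}
1. Let $\delta\ge\eps$ with $1/\delta\in\mathbb N$, and let $k(y)=e^{-|y|}/(8\pi)$ on $\R^3$. Define
\[
h_\delta(x,c):=\int_{\R^3}k(y)h(x-\delta y,c)\,dy,\qquad G_0:=(1-\eps^2)h_\delta+\eps^2\Gamma_\theta.
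\]
Since $|\nabla k|\le k$, we have $|\nabla_xh_\delta|\le h_\delta/\delta$. Thus $G_0$ is admissible, with $K$ independent of $\eps$ and $\delta$, and $J\le K/\delta^2$. Under \eqref{reg}, the Cauchy--Schwarz inequality also gives $J\le4\iint e^{\lambda|c|^2}|\nabla_x\sqrt h|^2$.

We have $G(\tau)\ge\eps^2\Gamma_\theta$, and $G(\tau)\to G_0$ a.e.\ along a sequence $\tau\to0$. Fatou's lemma therefore provides $\tau_0>0$ such that
\[
H(f_0|g(0))\le\|\rho_0\|_{L^\infty}H(h|h_\delta)+C\eps^2.
\]

2. Divide $\T^3$ into cubes of side $\delta$, and let $\Pi h$ be the average of $h$ in $x$ over each cube. Then $h_\delta\ge c_1\Pi h$ with $c_1=e^{-\sqrt3}/(8\pi)$. We claim that
\[
\mathsf h(a|b)\le C\big[(\sqrt a-\sqrt b)^2+\mathsf h(a|b')\big]\quad\text{whenever }b\ge c_1b'.
\]
If $a\le e^2b/c_1$, the first term on the right suffices. Otherwise $a\ge e^2b'$, so $\mathsf h(a|b')\ge\frac12a\log(a/b')\ge a$, while $\mathsf h(a|b)\le a\log(a/b')+a\log(1/c_1)$. This proves the claim, and hence
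\[
H(h|h_\delta)\le C\|\sqrt h-\sqrt{h_\delta}\|_{L^2}^2+CH(h|\Pi h).
\]

3. Both terms tend to zero with $\delta$. The first one is at most $C\|h-h_\delta\|_{L^1}$. Since $h$ and $\Pi h$ have the same mass and second moment, $H(h|\Pi h)=H(h|\Gamma_1)-H(\Pi h|\Gamma_1)$, which tends to zero by Fatou's lemma. Choosing $\delta=1/\lfloor\eps^{-1/2}\rfloor$, we get $\nu(\eps)\to0$.

Under \eqref{reg}, both terms are at most $C\delta^2\|\nabla_x\sqrt h\|_{L^2}^2$. For the first one, we use the convexity of $b\mapsto(\sqrt a-\sqrt b)^2$ and the $H^1$ bound on translations. For the second one, we use the logarithmic Sobolev inequality on a cube $\Omega$ of side $\delta$,
\[
\int_\Omega\phi\log\frac{\phi}{\phi_\Omega}\,dx\le C\delta^2\int_\Omega|\nabla\sqrt\phi|^2dx,\qquad\phi_\Omega:=\frac1{|\Omega|}\int_\Omega\phi\,dx.
\]
It follows from the Gaussian one \cite{Gross}, because the uniform measure on a cube is a Lipschitz image of a Gaussian measure. We now choose $\delta=1/\lfloor\eps^{-1}\rfloor$.
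\end{proof}

\subsection{Two entropy inequalities}
Let $f\ge0$ have unit mass and finite second moment. We write $\rho_f=\int f\,d\xi$, and $\ov\phi:=\rho_f^{-1}\int f\phi\,d\xi$ for the local average of a function $\phi(x,\xi)$.

\begin{lemma}\label{lem:dual}
Let $A>0$.
\begin{enumerate}
\item[(i)] For any positive integrable $g$, any weight $V\ge0$ and any $\phi$ with $|\phi|\le AV$,
\[
\Big|\iint(f-g)\phi\Big|\le\frac A\eta H(f|g)+\frac\eta{2A}\iint ge^{\eta V}\phi^2.
\]
\item[(ii)] Let $g$ be given by \eqref{g}. Then $H(\rho_f|\rho)\le H(f|g)$. If a vector field $\phi$ satisfies $|\phi|^2\le A^2W$ and $\int G\phi\,dc=0$, then
\[
\int\rho_f|\ov\phi|^2\le CA^2H(f|g).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\R$, Young's inequality gives
\[
(f-g)y\le\mathsf h(f|g)+g(e^y-1-y)\le\mathsf h(f|g)+\tfrac12gy^2e^{|y|}.
\]
Taking $y=\pm\eta\phi/A$ proves (i).

For (ii), let $H_x$ be the relative entropy of $f(x,\cdot)/\rho_f(x)$ with respect to $g(x,\cdot)/\rho(x)$. Then $H(f|g)=H(\rho_f|\rho)+\int\rho_fH_x$. By Lemma \ref{lem:G}(i) and the centering, $\int Ge^{y\cdot\phi}dc\le e^{CA^2|y|^2}$ for all $y\in\R^3$. The Gibbs variational inequality yields $y\cdot\ov\phi\le H_x+CA^2|y|^2$. Optimizing in $y$, we get $|\ov\phi|^2\le CA^2H_x$.
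\end{proof}

\section{Hydrodynamic limit (Theorem \ref{thm:main})}\label{sec:limit}

Let $(f,u^\eps)$ be an entropy solution with arbitrary data satisfying \eqref{data}, where we abbreviate $f=f^\eps$. Let $g$ be given by \eqref{g}. We set
\[
w:=v^\eps-v,\qquad z:=u^\eps-u,\qquad H:=H(f|g),\qquad\cH:=\theta H+\tfrac12\|z\|_{L^2}^2,
\]
and we use the norms $\|y\|_{\rho^\eps}^2:=\int\rho^\eps|y|^2$ and $\|\phi\|_*^2:=\iint ge^{\eta\jc^2}\phi^2$. Lemma \ref{lem:dual}(ii), applied to $c$ and to $q$, gives
\begin{equation}\label{means}
\|w\|_{\rho^\eps}^2\le CH,\qquad\|\ov q\|_{\rho^\eps}^2\le Cn^2H.
\end{equation}
Since $\|\sqrt{\rho^\eps}-\sqrt\rho\|_{L^2}^2\le H(\rho^\eps|\rho)\le H$, we also have
\begin{equation}\label{rhoz}
\int|\rho^\eps-\rho||z|\le C\sqrt H\,\big(\|z\|_{L^2}+\|z\|_{\rho^\eps}\big)\le C\sqrt{\cH}\,\big(\sqrt{\cH}+\|z-w\|_{\rho^\eps}\big).
\end{equation}

\subsection{Relative entropy}
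We introduce the linear operators
\begin{align*}
\cL\phi&:=\partial_t\phi+\xi\cdot\nabla\phi+(u-v)\cdot\nabla_\xi\phi-\kappa\nabla_\xi\cdot(\theta\nabla_\xi\phi+c\phi),\\
\cL^*\phi&:=\partial_t\phi+\xi\cdot\nabla\phi+(u-v-\kappa c)\cdot\nabla_\xi\phi+\kappa\theta\Delta_\xi\phi.
\end{align*}
Equation \eqref{kin2} reads $\cL f=-\nabla_\xi\cdot(Bf)$, with $B:=z-w+\kappa w$. Hence, for a.e.\ $t$,
\begin{equation}\label{weak}
\Big[\iint f\phi\Big]_0^t=\int_0^t\!\!\iint f\,(\cL^*\phi+B\cdot\nabla_\xi\phi)\,dt'.
\end{equation}
By cutoff and mollification, this holds for every locally Lipschitz $\phi$ that is $C^2$ in $\xi$ and satisfies
\[
|\phi|+|\partial_t\phi|+|\nabla\phi|^2+|\nabla_\xi\phi|^2+|\nabla_\xi^2\phi|\le C_\phi\langle\xi\rangle^2.
\]
Indeed, all terms are then integrable by Definition \ref{def}(1). In particular, \eqref{growth} and the bound $|\nabla_x\log G|\le1/\eps$ allow us to take $\phi=\log g$.

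Next, \eqref{lim} and \eqref{OU} show that $\cL g=gR$, where
\[
R=-\nabla\cdot v+(c+\nabla_c\log G)\cdot\nabla\log\rho-(c\cdot\nabla v)\cdot\nabla_c\log G+\xi\cdot\nabla_x\log G.
\]
We have $\int gR\,d\xi=\partial_t\rho+\nabla\cdot(\rho v)=0$. Substituting $\theta\nabla_c\log G=q-c$, we obtain
\begin{equation}\label{R}
\theta R=Dv:P-\frac1\kappa\,c\cdot\nabla\log\rho+Q,
\end{equation}
where
\[
P:=c\otimes c-\theta\Id,\qquad Q:=q\cdot(\nabla\log\rho-c\cdot\nabla v)+\theta\,\xi\cdot\nabla_x\log G.
\]

\begin{lemma}\label{lem:rel}
Let $\ell:=w-\ov q$ and $\cX:=\theta\nabla_\xi\log(f/g)-\ell$. For a.e.\ $t$,
\begin{align*}
[\cH]_0^t&+\int_0^t\Big(\kappa\iint f|\cX|^2+\mu\|\nabla z\|_{L^2}^2+\frac34\|z-w\|_{\rho^\eps}^2\Big)dt'\\
&\le\int_0^t\Big(-\theta\iint(f-g)R+\kappa\int\rho^\eps w\cdot\ov q-\int z\otimes z:\nabla u+\int(\rho^\eps-\rho)z\cdot(v-u)\Big)dt'.
\end{align*}
\end{lemma}

\begin{proof}
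1. From $\cL g=gR$ we get
\[
\cL^*\log g=R+3\kappa+\kappa\theta\big(2\Delta_\xi\log g+|\nabla_\xi\log g|^2\big).
\]
We subtract \eqref{weak} with $\phi=\log g$ from \eqref{ent}, and integrate $f\Delta_\xi\log g$ by parts. This gives
\[
[H]_0^t\le-\int_0^t\!\!\iint f\Big(\kappa\theta\Big|\nabla_\xi\log\frac fg\Big|^2+R+B\cdot\nabla_\xi\log g\Big)dt'.
\]
Observe that
\[
\theta\int f\nabla_\xi\log(f/g)\,d\xi=-\theta\int f\nabla_\xi\log g\,d\xi=\int f(c-q)\,d\xi=\rho^\eps\ell.
\]
Multiplying by $\theta$ and using $\iint gR=0$, we therefore find
\[
[\theta H]_0^t+\kappa\int_0^t\!\!\iint f|\cX|^2dt'\le\int_0^t\Big(\int\rho^\eps(B-\kappa\ell)\cdot\ell-\theta\iint(f-g)R\Big)dt'.
\]

2. For the fluid we use the standard weak-strong computation. Combining \eqref{leray}, the weak formulation for $u^\eps$ tested with $u$, and the equation for $u$ tested with $z$, we get
\[
\Big[\frac12\|z\|_{L^2}^2\Big]_0^t+\mu\int_0^t\|\nabla z\|_{L^2}^2dt'\le\int_0^t\!\!\int\big(\rho^\eps z\cdot(w-z)-z\otimes z:\nabla u+(\rho^\eps-\rho)z\cdot(v-u)\big)dt'.
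\]

3. We add the two inequalities. Since $B-\kappa\ell=z-w+\kappa\ov q$ and $\kappa\ge1$,
\[
(B-\kappa\ell)\cdot\ell+z\cdot(w-z)=-|z-w|^2-(z-w)\cdot\ov q-\kappa|\ov q|^2+\kappa w\cdot\ov q\le-\tfrac34|z-w|^2+\kappa w\cdot\ov q.
\]
This proves the lemma.
\end{proof}

\subsection{The corrector}
Let $\chi$ be a smooth function equal to $1$ for $|c|\le1$ and to $0$ for $|c|\ge2$. Put
\[
L:=\eps^{-\gamma},\qquad\Phi(c):=P(c)\chi(c/L),\qquad\cA:=\theta\Delta_c-c\cdot\nabla_c.
\]
Since $\cA P=-2P$, we have
\begin{equation}\label{Phi}
|\Phi|\le C\jc^2,\qquad|\nabla_c\Phi|\le C\jc,\qquad|\cA\Phi+2P|\le C\jc^2\mathbf 1_{|c|\ge L}.
\end{equation}
By Lemma \ref{lem:G}(i), the region $|c|\ge L$ is negligible:
\begin{equation}\label{neg}
\int_{|c|\ge L}Ge^{\eta\jc^2}\jc^4dc\le Ce^{-\eta L^2/2}\le C\eps^2.
\end{equation}

\begin{lemma}\label{lem:corr}
Let $S(t,x)$ be a bounded Lipschitz field of symmetric matrices, and let $\psi:=S:\Phi(c)$. Define
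\[
\cT\psi:=(\partial_tS+\xi\cdot\nabla S):\Phi+(\nabla\log\rho-c\cdot\nabla v)\cdot\nabla_c\psi.
\]
Then, for a.e.\ $t$,
\begin{equation}\label{corr}
\Big[\iint(f-g)\psi\Big]_0^t=\int_0^t\Big(\iint(f-g)(\kappa\cA\psi+\cT\psi)+\int\rho^\eps B\cdot\ov{\nabla_c\psi}-\iint gR\psi\Big)dt',
\end{equation}
and
\begin{equation}\label{meanpsi}
\|\ov{\nabla_c\psi}\|_{\rho^\eps}^2\le C\|S(t)\|_{L^\infty}^2(H+\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
The equation for $v$ gives $\cL^*\psi=\kappa\cA\psi+\cT\psi$. Hence \eqref{corr} follows from \eqref{weak} and $\cL g=gR$. Next, $\nabla_c\psi=2Sc$ for $|c|\le L$, and $G$ has zero mean. By \eqref{neg}, we get $|\int G\nabla_c\psi\,dc|\le C\eps|S|$. Applying Lemma \ref{lem:dual}(ii) to $\nabla_c\psi-\int G\nabla_c\psi\,dc$ proves \eqref{meanpsi}.
\end{proof}

\subsection{Relative entropy bound}
The following proposition is the main step of the proof.

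\begin{proposition}\label{prop}
There are $C,\eps_0>0$, depending only on $\lambda$, $K$ and the limit solution, such that for $\eps\le\eps_0$ and a.e.\ $t\in(0,T)$,
\[
\cH(t)+\int_0^t\big(\mu\|\nabla z\|_{L^2}^2+\|z-w\|_{\rho^\eps}^2\big)dt'\le C\big(\cH(0)+\eps^2(1+J)\big).
\]
\end{proposition}

\begin{proof}
Let $S$ be the convolution of $Dv$ in $x$ with a standard mollifier at scale $\eps$. By \eqref{omega},
\begin{equation}\label{S}
\begin{aligned}
&\|S\|_{L^\infty}+\|(\partial_tS,\nabla S)\|_{L^2}\le C\omega,\qquad\|S-Dv\|_{L^2}\le C\eps\omega,\\
&\|(\partial_tS,\nabla S)\|_{L^\infty}\le C\eps^{\gamma-1}\omega.
\end{aligned}
\end{equation}
We put $\psi:=S:\Phi$ and $\cK:=\frac1{2\kappa}\iint(f-g)\psi$. Note that $|\psi|/\kappa\le C\eps\jc^2$. For small $\eps$ we may thus apply Lemma \ref{lem:dual}(i) with $V=\jc^2$ and $A=\eta/4$, which gives
\begin{equation}\label{K}
|\cK|\le\tfrac14H+C\eps^2\le\tfrac12\cH+C\eps^2.
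\end{equation}

We now estimate the evolution of $\cH+\cK$. Expanding $\kappa|\cX+\frac1{2\kappa}\nabla_c\psi|^2\ge0$, we have
\[
-\kappa\iint f|\cX|^2\le\iint f\cX\cdot\nabla_c\psi+\frac1{4\kappa}\iint f|\nabla_c\psi|^2.
\]
Since $g(\cA\psi+q\cdot\nabla_c\psi)=\theta\nabla_\xi\cdot(g\nabla_c\psi)$, integration by parts in $\xi$ yields
\begin{align*}
\iint f\cX\cdot\nabla_c\psi&=-\iint(f-g)(\cA\psi+q\cdot\nabla_c\psi)-\int\rho^\eps\ell\cdot\ov{\nabla_c\psi},\\
\iint f|\nabla_c\psi|^2&=\iint(f-g)|\nabla_c\psi|^2-\frac1\theta\iint g\psi(\cA\psi+q\cdot\nabla_c\psi).
\end{align*}
We insert these relations in Lemma \ref{lem:rel}, add \eqref{corr} divided by $2\kappa$, and use \eqref{R}. With
\[
F:=-Dv:P-\frac12\cA\psi+\frac1\kappa\,c\cdot\nabla\log\rho,
\]
the result is
\begin{equation}\label{sum}
[\cH+\cK]_0^t+\int_0^t\Big(\mu\|\nabla z\|_{L^2}^2+\frac34\|z-w\|_{\rho^\eps}^2\Big)dt'\le\sum_{i=1}^5\int_0^tI_i\,dt',
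\end{equation}
where
\begin{align*}
I_1&:=\iint(f-g)\Big(F+\frac1{2\kappa}\cT\psi+\frac1{4\kappa}|\nabla_c\psi|^2\Big),\\
I_2&:=-\iint(f-g)(Q+q\cdot\nabla_c\psi),\\
I_3&:=\frac\eps2\iint g\psi\Big(F-Q-\frac12q\cdot\nabla_c\psi\Big),\\
I_4&:=\int\rho^\eps\Big(\ov q-\frac w2+\frac{z-w}{2\kappa}\Big)\cdot\ov{\nabla_c\psi}+\kappa\int\rho^\eps w\cdot\ov q,\\
I_5&:=-\int z\otimes z:\nabla u+\int(\rho^\eps-\rho)z\cdot(v-u).
\end{align*}

\noindent$\bullet$ Estimate of $I_1$: The leading terms in $F$ cancel, since
\[
F=(S-Dv):P-\frac12S:(\cA\Phi+2P)+\frac1\kappa\,c\cdot\nabla\log\rho.
\]
From \eqref{Phi}, \eqref{neg} and \eqref{S}, we deduce
\begin{equation}\label{F}
|F|\le C\omega\jc^2,\qquad\|F\|_*\le C\eps\omega.
\end{equation}
The term $\kappa^{-1}|\nabla_c\psi|^2$ clearly obeys the same two bounds, and so does $\kappa^{-1}\cT\psi$. Indeed, $|\xi|\le CL$ on the support of $\Phi$, so that
\[
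\kappa^{-1}|\cT\psi|\le C\eps(\eps^{\gamma-1}L+1)\omega\jc^2\le C\omega\jc^2,
\]
while $\|\cT\psi\|_*\le C\omega$ by the $L^2$ bounds in \eqref{S}. Lemma \ref{lem:dual}(i) with $V=\jc^2$ and $A=C\omega$ now gives
\[
|I_1|\le C\omega(H+\eps^2).
\]

\noindent$\bullet$ Estimate of $I_2$: We write $Q+q\cdot\nabla_c\psi=Q_1+Q_2$ with $Q_2:=\theta\,\xi\cdot\nabla_x\log G$. Then $|Q_1|\le C|q|\jc\le CnW$, and Lemma \ref{lem:G} gives
\begin{equation}\label{Q}
\iint ge^{\eta W}Q_1^2\le Cn^2,\qquad|Q_2|\le C\kappa n\jc^2,\qquad\|Q_2\|_*^2\le Cn^2J.
\end{equation}
We apply Lemma \ref{lem:dual}(i) with $A=C\kappa n$, taking $V=W$ for $Q_1$ and $V=\jc^2$ for $Q_2$. Since $\kappa^{-1}\le\eps$, we obtain
\[
|I_2|\le C\kappa n\big(H+\eps^2(1+J)\big).
\]

\noindent$\bullet$ Estimate of $I_3$: The bounds \eqref{Q} remain valid with $\frac12q\cdot\nabla_c\psi$ in place of $q\cdot\nabla_c\psi$. Using them together with \eqref{F}, $\|\psi\|_*\le C$ and $\eps\le\kappa\eps^2$, we find
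\[
|I_3|\le C\eps\big(\eps\omega+n(1+\sqrt J)\big)\le C(\omega+\kappa n)\eps^2(1+J).
\]

\noindent$\bullet$ Estimate of $I_4$: By \eqref{means}, \eqref{meanpsi} and $\omega\le C$,
\[
|I_4|\le C(\omega+\kappa n)(H+\eps^2)+\tfrac18\|z-w\|_{\rho^\eps}^2.
\]

\noindent$\bullet$ Estimate of $I_5$: By \eqref{omega} and \eqref{rhoz},
\[
|I_5|\le C\omega\cH+\tfrac18\|z-w\|_{\rho^\eps}^2.
\]

Collecting these estimates in \eqref{sum} and using \eqref{K}, we arrive at
\begin{align*}
\frac12\cH(t)&+\int_0^t\Big(\mu\|\nabla z\|_{L^2}^2+\frac12\|z-w\|_{\rho^\eps}^2\Big)dt'\\
&\le C\cH(0)+C\eps^2+C\int_0^t(\omega+\kappa n)\big(\cH+\eps^2(1+J)\big)dt'.
\end{align*}
The function $\cH$ is locally bounded in time. Moreover, $\int_0^T\kappa n(\kappa t+\tau_0)\,dt\le\pi/2$, and $\omega\in L^1(0,T)$ by Lemma \ref{lem:decay}. Gronwall's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
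By \eqref{means} and Lemma \ref{lem:dual}(ii), $\cE^\eps(t)$ is at most a constant times the left-hand side in Proposition \ref{prop}. It remains to choose $g$ and to compare it with $M$.

1. Let $\{g_1,g_2\}=\{g,M\}$, and suppose that $\phi:=\log(g_1/g_2)$ satisfies $|\phi|\le\sigma\jc^2$ with $\sigma\le C$. We have
\[
H(f|g_2)=H(f|g_1)+\iint(f-g_1)\phi+\iint g_1(e^{-\phi}-1+\phi).
\]
The last integral is at most $\frac12\iint(g_1+g_2)\phi^2\le C\sigma^2$. Applying Lemma \ref{lem:dual}(i) with $A=C$ to the middle one, we get
\begin{equation}\label{switch}
H(f|g_2)\le C\big(H(f|g_1)+\sigma^2\big).
\end{equation}

2. For (iii), we take $G_0=\Gamma_\theta$. Then $G\equiv\Gamma_\theta$, $J=0$, and \eqref{switch} holds in both directions with $\sigma=C\eps$. The assertion follows from Proposition \ref{prop}.

3. For (i) and (ii), we take $g$ from Lemma \ref{lem:approx}. Proposition \ref{prop} gives
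\begin{equation}\label{final}
H(f|g)(t)+\cE^\eps(t)\le C\nu(\eps),
\end{equation}
where $\nu(\eps)\ge\eps^2$, and $\nu(\eps)\le C\eps^2$ in case (i). If $\kappa t\ge1$, then Lemma \ref{lem:G}(iii) allows us to use \eqref{switch} with $\sigma=C(\eps+e^{-2t/\eps})$, and this is the desired bound on $H(f|M)$. If $\kappa t\le1$, then $\iint f\log f\le C$ by \eqref{ent}, and $\iint f\jc^2\le C$ by \eqref{final} and Lemma \ref{lem:dual}(i). Hence $H(f|M)\le C\le Ce^{-4t/\eps}$ in this case too. \qed

\section{Optimality (Theorem \ref{thm:opt})}\label{sec:opt}

We keep the function $g$ of the last step, for which $H+\cE^\eps\le C\eps^2$ and $J\le C$. We write $\Sigma^\eps:=\int(c\otimes c-\Id)f\,d\xi$.

\medskip
1. Let $S\in C_c^\infty((0,T)\times\T^3)$ be symmetric, and let $\psi=S:\Phi$. We use \eqref{corr} with $t$ beyond the support of $S$, so that its left-hand side vanishes. On this support, $n$ is exponentially small in $1/\eps$.

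By \eqref{Phi}, \eqref{neg} and Lemma \ref{lem:dual}(i) with $A=C$,
\[
\kappa\iint(f-g)\cA\psi=-2\kappa\iint(f-g)S:P+O(\eps).
\]
Next, $|\cT\psi|\le CL\jc^2\le C\eps^{-1}\jc^2$ and $\|\cT\psi\|_*\le C$. The same lemma with $A=C/\eps$ gives $\iint(f-g)\cT\psi=O(\eps)$. The time integral of the term containing $B$ is $O(\eps)$, by \eqref{means}, \eqref{meanpsi} and the bound on $\cE^\eps$. Finally, \eqref{R}, \eqref{Q} and Lemma \ref{lem:G} show that
\[
\iint gR\psi\to\iint M\,[Dv:(c\otimes c-\Id)]\,[S:(c\otimes c-\Id)]=2\int\rho\,Dv:S,
\]
boundedly in time.

Since $\int GP\,dc=O(e^{-2\tau})$, we conclude that $\kappa\int Pf\,d\xi\to-\rho Dv$ in distributions. Now $\kappa\Sigma^\eps=\kappa\int Pf\,d\xi-\rho^\eps\Id$ and $\kappa\eps\to1$, which proves (i).

\medskip
2. The field $\rho(\Id+Dv)$ does not vanish identically at any time, because $\int\operatorname{tr}(\Id+Dv)=3$. By (i), there are $m>0$ and a test field $S$ supported in $(t_1,t_2)\times\T^3$ such that $\phi:=S:(c\otimes c-\Id)$ satisfies
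\[
\int_{t_1}^{t_2}\!\!\iint(f-M)\phi\,dt\ge m\eps\quad\text{for small }\eps.
\]
Here we used $\int M\phi\,d\xi=0$. Let $L_0\ge1$. We apply Lemma \ref{lem:dual}(i) to $\phi\mathbf 1_{|c|>L_0}$, with $M$ in place of $g$, $V=\jc^2$ and $A=e^{-\eta L_0^2/2}/\eps$. This is allowed for small $\eps$. Since $H(f|M)\le C\eps^2$ on $(t_1,t_2)$, we obtain
\[
\Big|\iint(f-M)\phi\Big|\le CL_0^2\|f-M\|_{L^1}+C\eps e^{-\eta L_0^2/2},
\]
with $C$ independent of $L_0$. Choosing $L_0$ large proves (ii).

\medskip
3. Put $\tilde\rho:=\rho^\eps-\rho$ and $\tilde m:=\rho^\eps v^\eps-\rho v$. Subtracting the momentum balances for \eqref{kin} and \eqref{lim}, we find
\[
\partial_t\tilde m+\nabla\cdot\big(\tilde m\otimes v+v\otimes\tilde m-\tilde\rho\,v\otimes v+\tilde\rho\,\Id\big)+\tilde m-\tilde\rho u-\rho z-\tilde\rho z=-\nabla\cdot\Sigma^\eps.
\]
By \eqref{rhoz}, $\tilde\rho z$ is $O(\eps^2)$ in $L^1$ on bounded time intervals. If the lower limit in (iii) were zero, the left-hand side would be $o(\eps)$ in distributions along a sequence. Then (i) would give $\nabla\cdot[\rho(\Id+Dv)]\equiv0$, contrary to the hypothesis.

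Finally, suppose that $T=\infty$ and $\nabla\cdot[\rho(\Id+Dv)]\equiv0$. Testing this identity with $v$, we get
\[
\frac d{dt}\int\rho\log\rho=-\int\rho\,\nabla\cdot v=\int\rho|Dv|^2.
\]
Thus $\int\rho\log\rho$ is nonnegative and nondecreasing, and it tends to zero by Lemma \ref{lem:decay}. It follows that $\rho\equiv1$ and $Dv\equiv0$. On the torus, the latter implies $\nabla v\equiv0$. \qed

\appendix
\section{Proof of Lemma \ref{lem:decay}}\label{app}

Only the case $T=\infty$ needs a proof. The total momentum is conserved and $\omega$ is Galilean invariant, so we may assume $\int(\rho v+u)=0$. Set
\[
\mathcal F:=\int\Big(\rho\log\rho+\frac12\rho|v|^2+\frac12|u|^2\Big),\qquad\mathcal D:=\mu\|\nabla u\|_{L^2}^2+\int\rho|u-v|^2.
\]
Then $\mathcal F'=-\mathcal D$. By \eqref{strong}, $\mathcal F$ is comparable to $\|(\rho-1,v,u)\|_{L^2}^2$.

Let $u_c:=\int u$. Poincar\'e's inequality gives $\|u-u_c\|_{L^2}^2+\|v-u_c\|_{L^2}^2\le C\mathcal D$. Since $2u_c=\int\rho(u_c-v)$, it follows that $\|u\|_{L^2}^2+\|v\|_{L^2}^2\le C\mathcal D$.

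Now let $\Delta\varphi=\rho-1$ and $\mathcal B:=\int\rho v\cdot\nabla\varphi$, so that $|\mathcal B|\le C\mathcal F$. Using \eqref{lim} and the boundedness of $\rho$ and $v$, we compute
\begin{align*}
\mathcal B'&=\|\rho-1\|_{L^2}^2+\int\rho v\otimes v:\nabla^2\varphi+\int\rho(u-v)\cdot\nabla\varphi-\int\rho v\cdot\nabla\Delta^{-1}\nabla\cdot(\rho v)\\
&\ge\frac12\|\rho-1\|_{L^2}^2-C\mathcal D.
\end{align*}
For small $\beta>0$, the function $\mathcal F-\beta\mathcal B$ is therefore comparable to $\mathcal F$ and satisfies $(\mathcal F-\beta\mathcal B)'\le-\mathcal F/C$. Hence $(\rho-1,v,u)$ decays exponentially in $L^2$. By interpolation with the uniform $H^s$ bound, it decays exponentially in $H^r$. \qed

\end{document}
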